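# Maximal efficiency of harmonics generation in electron-ion collisions in a strong laser pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collisional current of a dense laser plasma is derived from the non-Markovian quantum kinetic equation in the limit of high intensity $I$, for any initial electron distribution and a generic pulse shape. It consists of sub-cycle steps governed by one universal function. The largest harmonic efficiency that any distribution can give scales as $I^{-9/5}$. It is reached by peaks near the quiver velocity and exceeds the Maxwellian value by a factor growing at least as $I^{6/5}/\ln^4I$. The same step law is proved for binary collisions treated to all orders in the ion charge.

---

Electrons that quiver in a laser field and scatter off ions carry a current containing harmonics of the field [1]. In a Maxwellian plasma these harmonics are weak, and they fade quickly once the quiver velocity $v_0=eE_0/m\Omega$ exceeds the thermal velocity $v_{th}$ [1,2]. Haberland, Bonitz and Kremp [3] integrated a quantum kinetic equation [4] numerically and reported a third harmonic six orders of magnitude above its equilibrium level. They attributed it to side peaks of the electron distribution. This leaves open how large the gain can be and which distribution is best. This Letter answers both questions analytically for strong fields. The gain is *unbounded*, it extends to every harmonic, and its maximum obeys a universal law.

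Earlier analytical work treats prescribed distributions. Markovian theories with a Coulomb logarithm cover photoionized, laser-heated and current-carrying plasmas [2,5]. The quantum theory gives the harmonics as Bessel series, evaluated for local equilibrium [6]; see Ref. [7] for a recent survey. Collision rates in a strong field are known to depend sensitively on the drift velocity, with a maximum of the cross section near $v_0$ [8]. That resonance is the physical origin of our effect. Deviations from weak scattering have been studied with classical trajectories [9]. To our knowledge, these works contain neither a bound valid for all distributions nor the strong-field limit of the current for a distribution evolving under the full collision integral.

We find that the electron-ion force contracts to short kicks at the *zeros of the field*. They are delivered to electrons that are momentarily at rest there. Such an electron stays slow only as long as its collision lasts, so retardation is essential. The resulting law contains neither a Coulomb logarithm nor the screening length.

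We use units $\hbar=m=\Omega=1$ and a linearly polarized field. A free electron with drift velocity $\mathbf u$ has the velocity $\mathbf u+Ra(t)\mathbf e_z$. Here $a(t)$ is a fixed smooth waveform on $0\le t\le t_f$, and

$$R=\left(mv_0^2/\hbar\Omega\right)^{1/2}\propto E_0$$

is the large parameter. Between the times $s$ and $t=s+\tau$ the electron is displaced by

$$\mathbf X=\tau\,[\mathbf u+RS\,\mathbf e_z],\qquad S(t,s)=\frac1\tau\int_s^ta(t')\,dt'.\tag{1}$$

Let $g(\mathbf u,t)$ be the distribution of drift velocities, normalized to one, and $f\propto ng$ the occupation number. For heavy ions of charge $Ze$ and density $n_i=n/Z$, the kinetic equation of Refs. [3,4] reads

$$\partial_tg(\mathbf u,t)=\frac{4e^4}{\pi}\int\frac{d^3q}{[q^2+\kappa(t)^2]^2}\,\big[J(\mathbf u-\mathbf q,-\mathbf q)-J(\mathbf u,\mathbf q)\big],\tag{2}$$

$$\begin{aligned}J(\mathbf u,\mathbf q)=\int_0^tds\,g(\mathbf u,s)\Big\{&n_iZ^2\cos(\mathbf q\cdot\mathbf X-q^2\tau/2)\\&+n\!\int\! d^3u'\,g(\mathbf u',s)\,[1-f(\mathbf u-\mathbf q,s)][1-f(\mathbf u'+\mathbf q,s)]\cos[\tau\,\mathbf q\cdot(\mathbf u-\mathbf u'-\mathbf q)]\Big\}.\end{aligned}$$

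Memory, electron-electron collisions and Pauli blocking are all retained. The blocking factors cancel in the ion term.

We make two assumptions.

(i) The zeros $t_j$ of the field $a'(t)$ are simple, and $a'(t)a'(s)\ne0$ whenever $t>s$ and $a(t)=a(s)=S(t,s)$. This is a generic condition. The monochromatic wave $a=-\cos t$ satisfies it because $|S|<1$.

(ii) The solution obeys $|f|\le M$, $\int|g|\,d^3u\le M$ and $0<\kappa_1\le\kappa(t)\le\kappa_2$, with bounds independent of $R$. The first two hold with $M=1$ whenever $0\le f\le1$. For prescribed $\kappa(t)$, Picard iteration in $L^1\cap L^\infty$ gives them with $M=2$ for a time proportional to $n^{-1/2}$. This time is independent of $R$, since the field enters only through a cosine.

Below, $\epsilon>0$ is arbitrarily small. Constants $C$ and remainders may depend on $\epsilon$ and on all fixed parameters, but *not on $R$ or the initial distribution*.

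Assumption (ii) gives $\int|J|\,d^3u\le C$. Hence, for any bounded function $\zeta(\mathbf u)$,

$$\int|\partial_tg|\,d^3u\le C,\qquad\int\sup_t|g|\,d^3u\le C,\tag{3}$$

$$\Big|\int\zeta\,[g(t)-g(0)]\,d^3u\Big|\le C\int\frac{d^3q}{(q^2+\kappa_1^2)^2}\,\sup_{\mathbf u}|\zeta(\mathbf u-\mathbf q)-\zeta(\mathbf u)|.\tag{4}$$

The collisional current changes at the rate $-en\mathbf F$, where $\mathbf F$ is the mean force on an electron. It is the first moment of Eq. (2), to which only the ions contribute. With $\lambda=4\pi n_iZ^2e^4$,

$$\mathbf F(t)=-\lambda\int_0^tds\int d^3u\;g(\mathbf u,s)\,\mathbf K_\kappa(\mathbf X,\tau),\qquad\mathbf K_\kappa=\frac1{\pi^2}\int d^3q\,\frac{\mathbf q\,\sin(\mathbf q\cdot\mathbf X)\sin(q^2\tau/2)}{(q^2+\kappa^2)^2},\tag{5}$$

where the angles of $\mathbf q$ are integrated first.

Without screening, $\mathbf K_0=k(X/\sqrt\tau)\,\mathbf X/X$ with $k(x)=\frac4\pi\int_0^\infty j_1(qx)\sin(q^2/2)\,dq/q$. Inserting $j_1(z)=\frac z2\int_0^1(1-\mu^2)\cos z\mu\,d\mu$ and doing the Fresnel integral gives

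$$k(x)=\sqrt{\frac2\pi}\int_0^x\Big(1-\frac{y^2}{x^2}\Big)\sin\Big(\frac\pi4-\frac{y^2}2\Big)dy.\tag{6}$$

Thus $k=O(x)$ at small $x$. Integration by parts shows that $k=x^{-2}+O(x^{-3})$ at large $x$ and that $k'$ is bounded. It follows that

$$|\mathbf K_\kappa(\mathbf X,\tau)|\le\frac{C}{1+X^2/\tau},\qquad|\mathbf K_\kappa(\mathbf X,\tau)-\mathbf K_0(\mathbf X',\tau)|\le C\Big(\kappa\sqrt\tau+\frac{|\mathbf X-\mathbf X'|}{\sqrt\tau}\Big).\tag{7}$$

To include screening in the first bound, write $\mathbf K_\kappa=\mathbf K_0*(\delta-Y)*(\delta-Y)$ with $Y=\kappa^2e^{-\kappa X}/4\pi X$. As $Y$ is a radially decreasing probability density, $Y*X^{-2}\le CX^{-2}$. For the second bound, use $0\le q^{-4}-(q^2+\kappa^2)^{-2}\le\kappa q^{-5}$ in Eq. (5).

We can now state the main result. Define the parameter-free function

$$\boldsymbol\Phi(\mathbf w)=\int_{-\infty}^\infty d\phi\int_0^\infty d\tau\;\mathbf K_0\Big(\tau\Big[\mathbf w+\Big(\frac{\phi^2}2+\frac{\tau^2}{24}\Big)\mathbf e_z\Big],\tau\Big).\tag{8}$$

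It is continuous and vanishes at infinity, as shown below. Put $A_j=R|a''(t_j)|$ and $\sigma_j=\operatorname{sgn}a''(t_j)$. Let $W(t)$ be a fixed, piecewise continuously differentiable window that is continuous at the $t_j$ and vanishes near $0$ and $t_f$. *Then, under (i) and (ii), for every initial distribution,*

$$\int W\mathbf F\,dt=\sum_jW(t_j)\,\mathbf P_j+O(R^{-5/6+\epsilon}),\qquad\mathbf P_j=-\frac{\lambda\sigma_j}{A_j^{4/5}}\int d^3u\;g(\mathbf u,0)\,\boldsymbol\Phi\Big(\sigma_j\,\frac{\mathbf u+Ra(t_j)\mathbf e_z}{A_j^{1/5}}\Big).\tag{9}$$

The collisional current is therefore a staircase. The exponent has a simple meaning. An electron at rest at $t_j$ has the speed $v\sim A_j(t-t_j)^2$, and a collision needs the time $1/v^2$. The two scales meet at $|t-t_j|\sim A_j^{-2/5}$ and $v\sim A_j^{1/5}$. The Coulomb drag $\lambda/v^2$ then delivers the momentum $\lambda A_j^{-4/5}$.

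Before proving Eq. (9), we draw its consequences for $a=-\cos t$. Let $\mathbf F_N=\pi^{-1}\int e^{iNt}\mathbf F\,dt$, taken over one period inside $(0,t_f)$ whose ends are not zeros of the field. For fixed $N\ge2$, the efficiency $\eta_N=|\mathbf F_N|^2/(NR)^2$ is the squared ratio of the $N$th current harmonic to the quiver current. Since $t_j=j\pi$, $A_j=R$ and $\sigma_j=(-1)^j$,

$$\mathbf F_N=-\frac{\lambda}{\pi R^{4/5}}\big[\mathbf B_+-(-1)^N\mathbf B_-\big]+O(R^{-5/6+\epsilon}),\qquad\mathbf B_\pm=\int d^3u\;g(\mathbf u,0)\,\boldsymbol\Phi\Big(\frac{\pm\mathbf u-R\mathbf e_z}{R^{1/5}}\Big).\tag{10}$$

Let $\Phi_*=|\boldsymbol\Phi(\mathbf w_*)|$ be the maximum of $|\boldsymbol\Phi|$. For each $\mathbf u$, one of the two arguments in Eq. (10) has modulus at least $R^{4/5}$. Hence $|\mathbf B_+|+|\mathbf B_-|\le\Phi_*+o(1)$ for all $g(\mathbf u,0)\ge0$. A peak of any fixed shape centered at $R\mathbf e_z+R^{1/5}\mathbf w_*$ attains this bound. In ordinary units, *the optimum over all initial distributions is*

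$$\eta_N^{\max}=\Big(\frac{\Phi_*}{\pi N}\Big)^2\Big(\frac{\nu_0}\Omega\Big)^2\Big(\frac{mv_0^2}{\hbar\Omega}\Big)^{6/5}[1+o(1)],\qquad\nu_0=\frac{4\pi n_iZ^2e^4}{m^2v_0^3}.\tag{11}$$

Side peaks of fixed shape placed exactly at $\pm v_0$ already have this scaling. If their weights are $p_\pm$, then $\mathbf B_\pm\to p_\pm\Phi_0\mathbf e_z$, where $\Phi_0=\Phi_z(0)$. Their efficiency is given by Eq. (11) with $\Phi_*$ replaced by $(p_++p_-)\Phi_0$ for odd $N$ and by $(p_+-p_-)\Phi_0$ for even $N$. Electrons released with thermal velocities at a zero of the field realize $p_+=1$.

The constant $\Phi_0$ can be found in closed form. Substituting $\phi=\xi\tau/\sqrt{12}$ and $x=\tau^{5/2}(1+\xi^2)/24$ in Eq. (8) gives

$$\Phi_0=\frac{24^{4/5}}{5\sqrt3}\int_{-\infty}^\infty\frac{d\xi}{(1+\xi^2)^{4/5}}\int_0^\infty k(x)\,x^{-1/5}dx.$$

The first integral is $\sqrt\pi\,\Gamma(3/10)/\Gamma(4/5)$. For the second, Eq. (6) yields

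$$\int_0^\infty k(x)\,x^{z-1}dx=\frac{2^{1+z/2}\,\Gamma(\frac{1+z}2)\sin(\pi z/4)}{\sqrt\pi\,z(2-z)}.$$

For $-1<z<0$ this follows by exchanging the integrations with a convergence factor $e^{-\delta y^2}$, $\delta\to0$. Both sides are analytic for $-1<\operatorname{Re}z<2$, so we may set $z=4/5$:

$$\Phi_*\ge\Phi_0=\frac{5\cdot2^{4/5}}{3^{7/10}}\,\frac{\Gamma(3/10)\,\Gamma(9/10)}{\Gamma(4/5)}\,\sin\frac\pi5\approx6.51.\tag{12}$$

In particular, the leading term in Eq. (11) does not vanish.

We compare this with the reference state used in Ref. [3], a stationary Maxwellian without drift. We take $\kappa$ constant and extend the memory integral to all $\tau>0$. Let $h(x,\tau)$ be the Maxwellian average of $K_{\kappa,z}(\mathbf u\tau+x\mathbf e_z,\tau)$. It is odd in $x$, and

$$F_N^{EQ}=\frac\lambda\pi\int_0^\infty d\tau\,e^{iN\tau/2}\int_{-\pi}^\pi d\varphi\,\cos N\varphi\;h(b\cos\varphi,\tau),\qquad b=2R\sin\frac\tau2.$$

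Even harmonics vanish. For odd $N$ we use $|\cos N\varphi|\le N|\cos\varphi|$ and

$$L(x)\equiv\int_{-\pi}^\pi\frac{|\cos\varphi|\,d\varphi}{1+x^2\cos^2\varphi}=\frac{4\operatorname{arsinh}x}{x\sqrt{1+x^2}}.$$

For $\tau\le\pi$, averaging Eq. (7) gives $|h|\le C/(1+x^2/\tau)$. This range contributes at most $C\int_0^\pi L(R\sqrt\tau)\,d\tau$.

For $\tau\ge\pi$, we use that the average inserts $e^{-q^2v_{th}^2\tau^2/2}$ in Eq. (5). Rescaling $\mathbf q$ by $\tau$ and integrating twice by parts in $q_z$ gives $|h|+|\partial_\tau h|\le C\tau^{-3}/(1+x^2)$. Now pair the delays $\tau=2\pi l\pm\delta$, with $l\ge1$ and $0\le\delta\le\pi$. They have opposite $b$, so the two integrands cancel up to the variation of $e^{iN\tau/2}h$ with $\tau$ at fixed $x$. The $l$th period therefore contributes at most $Cl^{-3}\int_0^\pi\delta\,L(R\delta)\,d\delta$.

Both integrals of $L$ are $O(R^{-2}\ln^2R)$. Hence $\eta_N^{EQ}\le C(\nu_0/\Omega)^2\ln^4R$, in line with Silin's scaling [1]. For odd $N$, and with some $c>0$ depending on $N$ and the plasma parameters, *the nonequilibrium gain obeys*

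$$\frac{\eta_N^{\max}}{\eta_N^{EQ}}\ge c\,\frac{R^{12/5}}{\ln^4R}\longrightarrow\infty.\tag{13}$$

We turn to the proof of Eq. (9). It rests on an estimate of how often the mean velocity $\bar v=X_z/\tau=u_z+RS$ is small. Near a zero $t_j$ put $\phi=(t+s)/2-t_j$, and call the set $\ell\le\max(\tau,|\phi|)\le2\ell$ a shell. *For $0\le\alpha<1$, $0<\theta<1$ and all small $\ell$, uniformly in $\mathbf u$,*

$$\iint_{\rm shell}\frac{dt\,ds}{\tau^\alpha|\bar v|^\theta}\le CR^{-\theta}\ell^{\,2-\alpha-2\theta},\qquad\iint_{\rm rest}\frac{dt\,ds}{\tau^\alpha|\bar v|^\theta}\le CR^{-\theta}.\tag{14}$$

Here "rest" is the triangle $0\le s\le t\le t_f$ with fixed neighborhoods of the points $(t_j,t_j)$ removed.

To see this, note that if $\bar v$ has slope at least $\gamma$ in modulus on a segment of length $\ell$, then $\int|\bar v|^{-\theta}\le C\gamma^{-\theta}\ell^{1-\theta}$ there. The function $S=\int_{-1/2}^{1/2}a(t_j+\phi+x\tau)\,dx$ is smooth, and

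$$S=a(t_j)+a''(t_j)\Big(\frac{\phi^2}2+\frac{\tau^2}{24}\Big)+O(\ell^3),\tag{15}$$

with an error $O(\ell^2)$ in the first derivatives. Where $|\phi|\ge\ell$, we have $|\partial_\phi\bar v|\ge R\ell/C$ and integrate over $\phi$ first. In the remainder of the shell $\tau\ge\ell$, so $|\partial_\tau\bar v|\ge R\ell/C$ and we integrate over $\tau$ first. In both cases the first integration gives $CR^{-\theta}\ell^{1-2\theta}$. The weight $\tau^{-\alpha}$ and the other integration give $C\ell^{1-\alpha}$.

The rest is covered by finitely many neighborhoods. On the diagonal $\partial_\phi S=a'\ne0$, so the slope estimate applies again. It also applies at all other points with $\nabla S\ne0$. A critical point off the diagonal has $a(t)=a(s)=S$ and the Hessian $\tau^{-1}\operatorname{diag}(a'(t),-a'(s))$, which is nondegenerate by (i). In local coordinates $S=S_0\pm x_1^2\pm x_2^2$. The density of values of $S$ then has at most a logarithmic singularity, and its integral against $|u_z/R+S|^{-\theta}$ is bounded uniformly in $u_z$. This proves Eq. (14).

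The first step toward Eq. (9) is to localize the force. Equation (7) implies $|\mathbf K_\kappa|\le C\tau^{-\theta/2}|\bar v|^{-\theta}$. Take $4/5<\theta<1$ and sum Eq. (14) over dyadic shells outside the boxes $\max(\tau,|\phi|)<\rho$:

$$\iint_{\text{outside boxes}}|\mathbf K_\kappa|\,dt\,ds\le CR^{-\theta}\rho^{\,2-5\theta/2}=CR^{-4/5}\big(\rho R^{2/5}\big)^{2-5\theta/2}.\tag{16}$$

By Eq. (3), this bound survives the integration with $g$. It shows that the kicks are concentrated within times of order $R^{-2/5}$, a vanishing fraction of a cycle. We choose $\rho=R^{-1/3}$ and $\theta$ close to 1, so that the bound becomes $O(R^{-5/6+\epsilon})$. Boxes at the ends of the interval are removed by $W$.

The second step simplifies the integrand in a box. There Eq. (15) and $R\rho^3=1$ give

$$\mathbf X=\mathbf X_j+O(\tau),\qquad\mathbf X_j=\tau\Big[\mathbf u+Ra(t_j)\mathbf e_z+\sigma_jA_j\Big(\frac{\phi^2}2+\frac{\tau^2}{24}\Big)\mathbf e_z\Big].$$

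By Eq. (7), $\mathbf K_\kappa(\mathbf X,\tau)=\mathbf K_0(\mathbf X_j,\tau)+O(\rho^{1/2})$. Replacing $W(t)$ and $g(\mathbf u,s)$ by their values at $t_j$ costs $O(\rho)$, by Eq. (3). The box has area $2\rho^2$, so the total error is $O(\rho^{5/2})=O(R^{-5/6})$.

The third step returns to the initial distribution. The function $\boldsymbol\zeta(\mathbf u)=\iint_{\rm box}\mathbf K_0(\mathbf X_j,\tau)\,d\phi\,d\tau$ satisfies

$$|\boldsymbol\zeta(\mathbf u-\mathbf q)-\boldsymbol\zeta(\mathbf u)|\le C\rho^2\min(1,q\rho^{1/2})$$

by Eq. (7). Equation (4) thus lets us replace $g(t_j)$ by $g(0)$ with an error $O(\rho^{5/2}|\ln\rho|)$.

The last step extends the box to the half plane $\tau>0$. For the exact quadratic in $\mathbf X_j$, the shell estimate holds for every $\ell$, so Eq. (16) again bounds the error. Rescaling $\phi$ and $\tau$ by $A_j^{-2/5}$ and using that $\mathbf K_0$ is odd gives Eq. (9). The same shell estimate shows that the integral (8) converges absolutely and uniformly in $\mathbf w$. Its continuity and decay then follow from Eq. (7) by dominated convergence. This completes the proof.

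Equation (2) treats the ions in Born approximation, which is questionable precisely for slow electrons. We therefore show that *Eq. (9) also holds for the exact binary-collision force, for any fixed $Z$ and $\kappa>0$*. In this problem independent electrons scatter off each ion separately. In the frame of the free electron [10], the ion follows a path $\mathbf y(t)$ with $\mathbf y(s)-\mathbf y(t)=\mathbf X$. Its potential is $V_t=-Ze^2e^{-\kappa r}/r$, where $r=|\mathbf x-\mathbf y(t)|$. The initial plane wave evolves into $1+\chi$, with

$$\chi(t)=\chi_1(t)-i\int_0^tU(t-s)V_s\chi(s)\,ds,\qquad\chi_1(t)=-i\int_0^tU(t-s)V_s\,ds,\tag{17}$$

and $U(\tau)=e^{i\tau\Delta/2}$. In the ion frame the Hamiltonian depends smoothly on time and has the fixed domain $H^2$, so $\chi$ is continuous in $H^2$ [11].

With $\mathbf p=-i\nabla$ and $\int\nabla V_t\,d^3x=0$, differentiation gives

$$n_i\frac d{dt}\langle\chi,\mathbf p\chi\rangle=-n_i\int|1+\chi|^2\,\nabla V_t\,d^3x\equiv\mathbf F^{\rm ex}.$$

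Likewise $n_i\,d\langle\chi_1,\mathbf p\chi_1\rangle/dt=-\lambda\int_0^t\mathbf K_\kappa\,ds\equiv\mathbf F^{\rm B}$, the Born force for drift $\mathbf u$. With $\|\cdot\|$ the $L^2$ norm,

$$\Big|\int_0^t(\mathbf F^{\rm ex}-\mathbf F^{\rm B})\,dt'\Big|\le n_i\,\|\chi-\chi_1\|\,\big(\|\nabla\chi\|+\|\nabla\chi_1\|\big).\tag{18}$$

We first bound the gradients. In $\|\nabla\chi_1\|^2$ replace $q^2/(q^2+\kappa^2)^2$ by the larger $q^{-2}$. The momentum integral is then proportional to $\operatorname{erf}(X/\sqrt{2i\tau})/X$, so

$$\|\nabla\chi_1\|^2\le C\iint\frac{dt\,ds}{X+\sqrt\tau}\le C\iint\frac{dt\,ds}{\tau^{(1+\theta)/2}|\bar v|^\theta}\le CR^{-\theta}.$$

The last inequality holds for $\theta<3/5$, where the sum of Eq. (14) over all shells converges.

For $\chi$ we use Hardy's inequality $\|\chi/r\|\le2\|\nabla\chi\|$ and the endpoint Strichartz estimate in Lorentz space, $\int\|U(t)\psi\|^2_{L^{6,2}}\,dt\le C\|\psi\|^2$ [12]. The norm of $1/r$ in $L^{3,\infty}$ does not depend on the position of the ion. Hölder's inequality and duality therefore give, for any path and any $G_s(\mathbf x)$,

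$$\Big\|\int_0^tU(t-s)\,r^{-1}G_s\,ds\Big\|^2\le C\int_0^t\|G_s\|^2ds.\tag{19}$$

Since $rV$ and $r^2\nabla V$ are bounded, $\|r\nabla(V\chi)\|\le C\|\nabla\chi\|$. Equations (17) and (19) give $\|\nabla\chi(t)\|^2\le2\|\nabla\chi_1(t)\|^2+C\int_0^t\|\nabla\chi\|^2ds$. By Gronwall's lemma,

$$D^2\equiv\sup_t\big(\|\nabla\chi\|^2+\|\nabla\chi_1\|^2\big)\le CR^{-3/5+\epsilon}.\tag{20}$$

To bound $\chi-\chi_1$, split $V=V^<+V^>$ with $V^>=V\min(1,r/r_c)$ and $r_c=R^{-1/3}$. Hardy's inequality gives $\|rV^<\chi\|\le Cr_cD$. By Eq. (19), the inner part contributes at most $Cr_cD$.

For the outer part $G_s=V_s^>\chi(s)$, Hardy's inequality gives $\|G_s\|+\|rG_s\|\le CD$ and $\|\nabla G_s\|\le CD/r_c$. From $zU(\tau)=U(\tau)(z+\tau p_z)$ we obtain

$$X_z\langle G_t,U(\tau)G_s\rangle=\langle[z-y_z(t)]G_t,U(\tau)G_s\rangle-\langle G_t,U(\tau)[z-y_z(s)+\tau p_z]G_s\rangle.$$

Together with the trivial bound $CD^2$, this yields

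$$|\langle G_t,U(\tau)G_s\rangle|\le CD^2\big[(\tau|\bar v|)^{-\theta}+(r_c|\bar v|)^{-\theta'}\big]$$

for $0<\theta,\theta'<1$. Equation (14) bounds the integral over both times by $CD^2[R^{-\theta}+(r_cR)^{-\theta'}]$, provided $\theta<2/3$. Hence $\|\chi-\chi_1\|\le CDR^{-1/3+\epsilon}$. Equations (18) and (20) now give, uniformly in $\mathbf u$ and $t\le t_f$,

$$\Big|\int_0^t(\mathbf F^{\rm ex}-\mathbf F^{\rm B})\,dt'\Big|\le CR^{-14/15+\epsilon}.\tag{21}$$

This is smaller than the remainder in Eq. (9), whose proof applies to $\mathbf F^{\rm B}$ with a time-independent $g$. Averaging over $\mathbf u$ and integrating by parts against $W$ proves the claim. Equations (10)–(12) thus hold for exact binary collisions as well.

These results are asymptotic, at fixed density and pulse length. The proved relative error in Eq. (10), $O(R^{-1/30+\epsilon})$, decreases slowly and gives no useful error bar at a particular field strength. The simulations of Ref. [3] at $3\times10^8$ V/cm and 500 nm have $R\approx2$, so we neither confirm nor exclude their value $\eta_3\sim1$. The constant $\Phi_*$ is fixed by Eq. (8), but we have evaluated only its lower bound (12). As in Ref. [3], the model is homogeneous, nonrelativistic and statically screened. It omits the streaming instabilities that would limit the lifetime of the peaks in an experiment.

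In summary, the strong-field collisional current follows from the initial distribution through the single function $\boldsymbol\Phi$. This determines the largest possible efficiency of every harmonic, Eq. (11), and identifies peaks near the quiver velocity as optimal. The nonequilibrium enhancement, previously found numerically for the third harmonic, grows without bound with the intensity and is emitted in sub-cycle bursts. The leading-order current is unaffected by electron-electron collisions in the kinetic equation and by higher Born terms in binary collisions.
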